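# Settling Two Representation Problems for Preferential Logics

Claude

*Autonomous unpublished manuscript*

## Abstract

Preferential logic is a standard framework for reasoning about defaults. Two of its representation problems date back to the early 1990s: which models correspond to the rule of Negation Rationality, and which postulates correspond to injective models. We settle both. Negation Rationality is captured by the models in which differently labelled states have nested sets of predecessors. The relations with an injective model form a non-Borel set, so even countably infinitary postulates cannot characterize them. We also obtain sequent calculi, small countermodels and co-NP-completeness for Negation and Disjunctive Rationality.

## 1 Introduction

Preferential logic **P** was introduced by Kraus, Lehmann and Magidor (1990) as a core system for nonmonotonic reasoning. It deals with pairs $(A,X)$ of boolean formulae, read "if $A$, then normally $X$". Its models are partially ordered sets of states, each labelled by a world. A model is *injective* if no world labels two states. Three non-Horn rules of increasing strength were proposed on top of **P**: Negation Rationality (NR), Disjunctive Rationality (DR), and Rational Monotonicity. The first says that a conclusion cannot be lost both on learning $B$ and on learning $\neg B$. It is the only one of the three that is sound for conditional probability above a threshold (Hawthorne and Makinson 2007).

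This paper concerns two gaps in the correspondence between rules and models. Lehmann and Magidor (1992) separated the three rules, characterized the strongest by ranked models, and left the semantics of (NR) open. Freund (1993) characterized (DR) by filtered models, and Booth and Varzinczak (2021) work with an interval semantics for it in finite languages. (NR) was studied further by Freund and Lehmann (1996), but to our knowledge no representation theorem for it has been found.

The second gap goes from models to rules. For finite languages, a weak form of (DR) characterizes the relations that have an injective model (Freund 1993). Pino Pérez and Uzcátegui (2000) showed that this fails for infinite languages and left the characterization open. Zhu et al. (2003) showed the limits of the usual finitary formats of rules for this task. Stronger formats were not excluded.

We settle both problems, and give calculi and a SAT encoding that follow the method developed by Ciabattoni and Rozplokhas (2023) for Input/Output (I/O) logics. They eliminate pairs from a sequent, characterize derivability by classical sequents indexed by partitions, and turn a failing partition into an *I/O model*, which consists of one output world and a set of input worlds. A state of a preferential model is such an I/O model, and both problems concern the I/O models that share an output world. We obtain the following results.

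- We prove a representation theorem for (NR), for languages of any cardinality (Th. 1).
- We give proof-search calculi for (NR) and (DR) (Th. 2), with co-NP-completeness and a reduction to SAT (Cor. 2).
- We show that having an injective model is a complete analytic property, so that no countable set of postulates expresses it (Th. 3, Cor. 1).

## 2 Preliminaries

Formulae are built from an arbitrary set of propositional variables. A *world* is a boolean valuation, and $[A]$ is the set of worlds satisfying $A$. A set of worlds is *closed* if it consists of all the models of some set of formulae. Singletons and the sets $[A]$ are closed, as are intersections and finite unions of closed sets. By compactness, any two disjoint closed sets are *separated* by a formula that is true on the first and false on the second.

A set $R$ of pairs is a *preferential relation* if it obeys the following rules.

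- **(REF)** $(A,A)\in R$.
- **(LLE)** $(A,X)$ yields $(B,X)$ if $A$ and $B$ are classically equivalent.
- **(RW)** $(A,X)$ yields $(A,Y)$ if $X\models Y$.
- **(AND)** $(A,X)$ and $(A,Y)$ yield $(A,X\wedge Y)$.
- **(OR)** $(A,X)$ and $(B,X)$ yield $(A\vee B,X)$.
- **(CM)** $(A,X)$ and $(A,Y)$ yield $(A\wedge X,Y)$.

It is an **N**-relation, respectively a **D**-relation, if it also obeys:

- **(NR)** If $(A,X)\in R$, then $(A\wedge B,X)\in R$ or $(A\wedge\neg B,X)\in R$.
- **(DR)** If $(A\vee B,X)\in R$, then $(A,X)\in R$ or $(B,X)\in R$.

Every **D**-relation is an **N**-relation. Throughout, $L$ ranges over **N** and **D**.

**Definition 1.** A *model* is a triple $(S,\ell,\prec)$, where $S$ is a possibly empty set of states, $\ell$ labels each state with a world, and $\prec$ is a strict partial order on $S$. Write ${\downarrow}s=\{r\mid r\prec s\}$. A state satisfies the formulae true in its label. It is *minimal for* $A$ if it satisfies $A$ and no state below it does. Models must be *smooth*: each state satisfying $A$ is minimal for $A$ or lies above a state that is.

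A *witness* against $(A,X)$ is a state that is minimal for $A$ and falsifies $X$. The model *defines* the set of pairs that have no witness.

A relation is preferential iff some model defines it (Kraus, Lehmann and Magidor 1990). We call two sets *nested* if one includes the other.

**Definition 2.** A model is an **N**-model if ${\downarrow}s$ and ${\downarrow}t$ are nested whenever $\ell(s)\neq\ell(t)$. It is a **D**-model if they are nested for all $s,t$.

Thus **D**-models are the models based on interval orders (Fishburn 1970).

**Example 1** (Lehmann and Magidor 1992). Identify a world with its set of true variables. Take four states, ordered only by $r_1\prec s_1$ and $r_2\prec s_2$. Label $r_1$ by $\{q,z\}$, $r_2$ by $\{p,z\}$, and both $s_1$ and $s_2$ by $\{p,q\}$. This is an **N**-model. It violates (DR), since $(p\vee q,z)$ holds while $(p,z)$ and $(q,z)$ fail.

Given a preferential relation $R$, let $c(A)$ be the set of worlds satisfying every $X$ with $(A,X)\in R$. The following facts are standard.

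**Lemma 1.**

1. $c(A)$ is a closed subset of $[A]$, and $(A,X)\in R$ iff $c(A)\subseteq[X]$.
2. If $A\models B$, then $c(B)\cap[A]\subseteq c(A)$.
3. If $c(A)\subseteq[B]$, then $c(A\vee B)=c(B)$.

*Proof.* (1) Use (REF), (AND), (RW) and compactness.

(2) Let $(A,X)\in R$. By (REF) and (RW), $R$ contains $(A,A\to X)$ and $(B\wedge\neg A,A\to X)$. By (OR) and (LLE) it contains $(B,A\to X)$.

(3) From $(A,B)$ and $(B,B)$ we get $(A\vee B,B)$, so $c(A\vee B)\subseteq c(B)$ by (2). By (CM) and (LLE), $(A\vee B,X)$ yields $(B,X)$, which gives the other inclusion. ∎

## 3 I/O Models for Preferential Logics

### 3.1 Canonical I/O Models

An *I/O model* is a pair $(\mathit{In},u)$, where $\mathit{In}$ is a set of input worlds and $u$ is the output world. We say that it *triggers* $A$ if $u\models A$ and $\mathit{In}\cap[A]=\emptyset$.

**Remark 1.** The condition "if $(\mathit{In},u)$ triggers $A$, then $u\models X$" is the 1-2-validity of the I/O pair $(\neg A,A\to X)$ in the sense of Ciabattoni and Rozplokhas (2023). A state $s$ is minimal for $A$ exactly when $(\ell({\downarrow}s),\ell(s))$ triggers $A$. Related descriptions of states occur in Schlechta (1992), and in the modal reading $A\wedge\Box\neg A$ of minimality (Boutilier 1994; Giordano et al. 2009). What matters below is that the input sets are taken closed and as small as possible.

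Fix a preferential relation $R$.

**Definition 3.** $(\mathit{In},u)$ is *admissible* if $\mathit{In}$ is closed, $u\notin\mathit{In}$, and $u\in c(A)$ for every $A$ that it triggers. It is *canonical* if, in addition, no $(\mathit{In}',u)$ with $\mathit{In}'\subsetneq\mathit{In}$ is admissible.

**Lemma 2.**

1. $u\in c(A)$ iff some canonical $(\mathit{In},u)$ triggers $A$.
2. If $(\mathit{In},u)$ is canonical and $\mathit{In}$ meets $[A]$, then $\mathit{In}$ meets $c(A)$.

*Proof.* (1) The direction from right to left holds by definition. Let $u\in c(A)$. Every formula triggered by $([\neg A],u)$ entails $A$, so this I/O model is admissible by Lem. 1(2).

Consider a nonempty chain of admissible input sets for $u$. By compactness, a formula with no model in the intersection has no model in some member of the chain. Hence the intersection is admissible. Zorn's lemma gives a canonical $(\mathit{In},u)$ with $\mathit{In}\subseteq[\neg A]$.

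(2) Suppose that $\mathit{In}$ misses $c(A)$, and let $B$ separate $c(A)\cup\{u\}$ from $\mathit{In}$. We show that $(\mathit{In}\cap[\neg A],u)$ is admissible, which contradicts canonicity.

Let it trigger $F$, and put $E=B\vee(F\wedge\neg A)$. Then $(\mathit{In},u)$ triggers $E$, so $u\in c(E)$. As $c(A)\subseteq[E]$, Lem. 1(3) gives $u\in c(A\vee E)$. Since $u\models F$ and $F\models A\vee E$, Lem. 1(2) gives $u\in c(F)$. ∎

### 3.2 Negation Rationality and Disjunctive Rationality

The next lemma locates the difference between the two rules.

**Lemma 3 (Nesting lemma).** Let $(\mathit{In},u)$ and $(\mathit{In}',v)$ be canonical. If $R$ obeys (NR) and $u\ne v$, or if $R$ obeys (DR), then $\mathit{In}$ and $\mathit{In}'$ are nested.

*Proof.* Suppose not. Then $I_0=\mathit{In}\cap\mathit{In}'$ is a closed proper subset of both, so neither $(I_0,u)$ nor $(I_0,v)$ is admissible. Hence the first triggers some $A$ with $u\notin c(A)$, and the second triggers some $B$ with $v\notin c(B)$.

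Put $E=A\vee B$. Both $u$ and $v$ satisfy $E$, and by Lem. 1(2) neither is in $c(E)$. Let $X$ separate $c(E)$ from $\{u,v\}$, so that $(E,X)\in R$. The closed sets $P=[E]\cap\mathit{In}$ and $P'=[E]\cap\mathit{In}'$ are disjoint, because $[E]$ misses $I_0$.

*Case $u\neq v$.* The closed sets $P'\cup\{u\}$ and $P\cup\{v\}$ are disjoint. Let $F$ separate them. Then $(\mathit{In},u)$ triggers $E\wedge F$, and $(\mathit{In}',v)$ triggers $E\wedge\neg F$. So $u\in c(E\wedge F)$ and $v\in c(E\wedge\neg F)$. Both worlds falsify $X$, contradicting (NR).

*Case $u=v$.* Let $F$ separate $P'$ from $P$, and let $H$ separate $\{u\}$ from $\mathit{In}\cup\mathit{In}'$. The two I/O models trigger $E\wedge(F\vee H)$ and $E\wedge(\neg F\vee H)$, respectively. The disjunction of these formulae is equivalent to $E$, and $u$ falsifies $X$. This contradicts (DR). ∎

**Theorem 1 (Representation).** A set of pairs is an $L$-relation iff it is defined by an $L$-model. For $L=\mathbf D$ the model can be chosen injective.

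*Proof.* *(Soundness)* In an **N**-model, let $s$ and $t$ be witnesses against $(A\wedge B,X)$ and $(A\wedge\neg B,X)$. Their labels differ, so by symmetry we may assume ${\downarrow}s\subseteq{\downarrow}t$. No state below $s$ satisfies $A\wedge B$ or $A\wedge\neg B$. Hence $s$ is a witness against $(A,X)$. In a **D**-model the same argument applies to witnesses against $(A,X)$ and $(B,X)$, whatever their labels.

*(Completeness)* Let $R$ be an $L$-relation. Take as states the canonical I/O models, each labelled by its output world, and put
$$(\mathit{In}',v)\prec(\mathit{In},u)\quad\text{iff}\quad v\in\mathit{In}.$$
This relation is irreflexive. For transitivity, let $(\mathit{In}'',w)\prec(\mathit{In}',v)\prec(\mathit{In},u)$. Then $v\neq u$ and $v\in\mathit{In}\setminus\mathit{In}'$. By Lem. 3, $\mathit{In}'\subseteq\mathit{In}$, so $w\in\mathit{In}$. Lem. 3 also gives the nesting condition of Def. 2.

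Consider a state $(\mathit{In},u)$ with $u\models A$. If it triggers $A$, it is minimal for $A$. Otherwise Lem. 2(2) gives some $v\in\mathit{In}\cap c(A)$, and Lem. 2(1) gives a state $(\mathit{In}',v)$ that triggers $A$. This state lies below $(\mathit{In},u)$.

So the model is smooth, and the states minimal for $A$ are those that trigger $A$. By Lem. 2(1) their labels form exactly $c(A)$. By Lem. 1(1) the model defines $R$.

For $L=\mathbf D$, two states with the same label have nested input sets, and so coincide by canonicity. ∎

For **D** the construction recovers the standard model of Freund (1993). The case of **N** solves the first problem.

## 4 Sequent Calculi

Since (NR) and (DR) are not Horn rules, we use sequents $G\vdash\Delta$ with a finite set $G$ of *deriving pairs* and a finite set $\Delta$ of *goal pairs*. The sequent *holds in* $L$ if every $L$-relation that includes $G$ meets $\Delta$. An *$L$-countermodel* is an $L$-model with no witness against any pair of $G$ and a witness against each pair of $\Delta$. By Th. 1, a sequent holds in $L$ iff it has no $L$-countermodel.

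We write $\Rightarrow$ for sequents of the classical calculus LK, and put $G^{\to}=\{A\to X\mid(A,X)\in G\}$. The sets of first and second components of the pairs in $\Delta$ are $\Delta^{in}$ and $\Delta^{out}$. For a partition $(J,K)$ of $\Delta$, let
$$G_J=\{(A,X)\in G\mid\; G^\to,A\Rightarrow B,K^{in}\text{ is derivable for some }B\in J^{in}\}.$$

**Definition 4.** $G\vdash\Delta$ is *$L$-saturated* if $\Delta\ne\emptyset$ and the LK sequents in (a) and (b$_L$) are derivable:

- **(a)** $G^\to,A\Rightarrow\Delta^{in}$, for each $(A,X)\in G$;
- **(b$_{\mathbf N}$)** $G_J^\to,J^{in}\Rightarrow J^{out}$, for each partition $(J,K)$ of $\Delta$ with $J\neq\emptyset$;
- **(b$_{\mathbf D}$)** $G^\to,B\Rightarrow Y$, for each $(B,Y)\in\Delta$.

The calculus $\mathcal{SC}_L$ extends LK with a *concluding rule*, which infers an $L$-saturated sequent from these LK sequents, and with the *elimination rules* (E$_{in}$) and (E$_L$):
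$$\frac{G\setminus\{(A,X)\}\vdash\Delta}{G\vdash\Delta}\,(\mathrm E_{in})\qquad\frac{G\vdash K}{G\vdash\Delta}\,(\mathrm E_{\mathbf N})\qquad\frac{G\vdash\Delta\setminus\{(B,Y)\}}{G\vdash\Delta}\,(\mathrm E_{\mathbf D})$$
These apply when, respectively, (a) fails for $(A,X)$, (b$_{\mathbf N}$) fails for $(J,K)$, and (b$_{\mathbf D}$) fails for $(B,Y)$.

**Remark 2.** With a single goal, both calculi reduce to the familiar elimination test for **P** (Adams 1975; Lehmann and Magidor 1992). The new rule is (E$_{\mathbf N}$). It removes a whole block $J$ of goals, which are refuted by several I/O models with a common output world.

The elimination rules are instances of weakening. Their side conditions make them invertible.

**Lemma 4.** If the premise of an elimination rule of $\mathcal{SC}_L$ has a finite $L$-countermodel, so does its conclusion. One new state suffices for (E$_{in}$) and (E$_{\mathbf D}$), and $|J|(|G|+1)$ new states suffice for (E$_{\mathbf N}$).

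*Proof.* Finite models are smooth. We extend the given countermodel according to the rule.

*(E$_{in}$).* Some world satisfies $G^\to$ and $A$ and falsifies all of $\Delta^{in}$. Add a state with this label below all old states. It is the only state minimal for $A$, and it is not a witness against any pair of $G$. The witnesses against the goals survive, and nesting is preserved.

*(E$_{\mathbf D}$).* Some world satisfies $G^\to$ and $B$ and falsifies $Y$. Add a state with this label, incomparable with all old states.

*(E$_{\mathbf N}$).* Some world $u$ satisfies $G_J^\to$ and $J^{in}$ and falsifies all of $J^{out}$. Let $G_u$ consist of the $(A,X)\in G$ with $u\models A\wedge\neg X$. It is disjoint from $G_J$. So for each $g=(B,Y)\in J$ and each $h=(A,X)\in G_u$, some world satisfies $G^\to$ and $A$ and falsifies $B$ and all of $K^{in}$. Add a state $r_{g,h}$ with this label, below all old states and with nothing below it.

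For each $g\in J$, also add a state $s_g$ labelled $u$, with ${\downarrow}s_g=\{r_{g,h}\mid h\in G_u\}$ and with nothing above it. The $s_g$ share their label, and each ${\downarrow}s_g$ is included in ${\downarrow}t$ for every old state $t$. Hence we obtain an **N**-model.

No pair of $G$ acquires a witness: the $r_{g,h}$ satisfy $G^\to$, and $r_{g,h}$ prevents $s_g$ from being a witness against $h$. The witnesses against $K$ survive, and $s_g$ is a witness against $g$. ∎

**Lemma 5.** An $L$-saturated sequent $G\vdash\Delta$ has no $L$-countermodel.

*Proof.* Suppose it has one. We first show:

$(\ast)$ If a state $r$ falsifies a formula of $G^\to$, then some $r'\prec r$ satisfies a formula of $\Delta^{in}$.

Let $A_G$ be the disjunction of $G^{in}$. A state minimal for $A_G$ is minimal for each member of $G^{in}$ that it satisfies, so it satisfies $G^\to$. Thus $r$ satisfies $A_G$ without being minimal for it. By smoothness some $r'\prec r$ is minimal for $A_G$, and (a) gives the claim.

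Now fix an inclusion-minimal set $Z$ of states that contains a witness against every goal. It is finite and nonempty. Choose $s_0\in Z$ with ${\downarrow}s_0$ inclusion-minimal.

*Case* **D**. Here ${\downarrow}s_0\subseteq{\downarrow}t$ for all $t\in Z$. By (b$_{\mathbf D}$), $s_0$ falsifies a formula of $G^\to$. By $(\ast)$, some state below $s_0$ satisfies the input of a goal. That state lies below the witness in $Z$ against this goal, a contradiction.

*Case* **N**. Let $u=\ell(s_0)$, and let $Z_u$ be the set of states in $Z$ labelled $u$. We use two facts.

1. *Distinct $s,s'\in Z_u$ satisfy ${\downarrow}s\not\subseteq{\downarrow}s'$.* Otherwise $s'$ could be removed from $Z$.
2. *If $s\in Z_u$ and $t\in Z\setminus Z_u$, then ${\downarrow}s\subseteq{\downarrow}t$.* For $s=s_0$ this follows from nesting and the choice of $s_0$. For any other $s$, failure would give ${\downarrow}s_0\subseteq{\downarrow}t\subseteq{\downarrow}s$, against (1).

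Let $J\neq\emptyset$ be the set of goals with a witness in $Z_u$, and let $K=\Delta\setminus J$. The world $u$ satisfies $J^{in}$ and falsifies all of $J^{out}$. By (b$_{\mathbf N}$), $u\models A\wedge\neg X$ for some $(A,X)\in G_J$. Take $(B,Y)\in J$ such that $G^\to,A\Rightarrow B,K^{in}$ is derivable, and a witness $s\in Z_u$ against $(B,Y)$.

Since $s$ is not a witness against $(A,X)$, some $r\prec s$ satisfies $A$. This state falsifies $B$, so $\ell(r)\neq u$. By (2) it also falsifies all of $K^{in}$. Hence it falsifies a formula of $G^\to$. By $(\ast)$, some $r'\prec r$ satisfies the input of a goal. Let $t\in Z$ be a witness against that goal.

We obtain a contradiction by showing $r'\prec t$. If $t\notin Z_u$, this follows from (2). If $t\in Z_u$, then ${\downarrow}r$ and ${\downarrow}t$ are nested. The inclusion ${\downarrow}t\subseteq{\downarrow}r$ would give ${\downarrow}t\subsetneq{\downarrow}s$, against (1). So $r'\in{\downarrow}r\subseteq{\downarrow}t$. ∎

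**Lemma 6 (Characterization lemma).** Let $n=|G|$ and $m=|\Delta|$. The sequent $G\vdash\Delta$ is derivable in $\mathcal{SC}_L$ iff $G'\vdash\Delta'$ is $L$-saturated for some $G'\subseteq G$ and $\Delta'\subseteq\Delta$. If it is not derivable, it has an $L$-countermodel with at most $n+m(n+1)$ states.

*Proof.* Read bottom up, a derivation removes pairs until it reaches a saturated sequent. This gives one direction.

Suppose that $G\vdash\Delta$ is not derivable, and apply elimination rules bottom up for as long as possible. Each step removes a pair. The last sequent has no goals, since otherwise it would be saturated and we would have a derivation. The empty model is a countermodel to it. Lem. 4, applied along the sequence, gives a countermodel to $G\vdash\Delta$ of the stated size. This is also a countermodel to every $G'\vdash\Delta'$, so none of these is saturated, by Lem. 5. ∎

**Theorem 2 (Soundness and completeness of $\mathcal{SC}_L$).** $G\vdash\Delta$ is derivable in $\mathcal{SC}_L$ iff it holds in $L$.

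*Proof.* By Lem. 5 and Lem. 6, the sequent is derivable iff it has no $L$-countermodel. Apply Th. 1. ∎

By Lem. 4, proof search never needs to undo an elimination.

**Example 2.** The sequent $(p\vee q,z)\vdash(p,z),(q,z)$ is **D**-saturated. For $J=\Delta$ we have $G_J=\emptyset$, and $p,q\Rightarrow z$ is not derivable. So (E$_{\mathbf N}$) removes both goals, and Lem. 4 builds the model of Example 1.

## 5 Injective Models vs. Arbitrary Models

In the presence of (NR), injectivity is expressed by a rule. We include the short argument without claiming it as new; compare Freund and Lehmann (1996).

**Proposition 1.** An **N**-relation has an injective model iff it is a **D**-relation.

*Proof.* One direction is in Th. 1. For the other, let $s$ and $t$ be witnesses against $(A,X)$ and $(B,X)$ in an injective model. If $s=t$, this state is a witness against $(A\vee B,X)$.

Otherwise take $F$ true at $s$ and false at $t$, and put $H=A\wedge(F\vee\neg B)$. The formula $(A\vee B)\wedge H$ is true at $s$ and entails $A$. The formula $(A\vee B)\wedge\neg H$ is true at $t$ and entails $B$. So neither formula has $X$ as a consequence, and $(A\vee B,X)$ fails by (NR). ∎

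Without (NR) the situation is very different. In this section the set of variables is countably infinite. A relation is then a subset of a fixed countable set, that is, a point of Cantor space. We use the classical fact that the trees on $\mathbb N$ with an infinite branch form a complete analytic set, which is not Borel (Kechris 1995, §27).

**Theorem 3.** The set of relations defined by injective models is complete analytic under Borel reductions. In particular, it is not Borel.

*Proof.* *(Upper bound)* Given a model, select one witness against each pair that fails. Close this set under the following choice: for each selected state $s$ that satisfies a formula $A$ without being minimal for it, select a state below $s$ that is minimal for $A$. The result is a countable submodel defining the same relation. Being a code of a countable injective model of $R$ is a Borel condition on the code and $R$. So the set is analytic.

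*(Lower bound)* Let $T$ be a tree of finite sequences of natural numbers, and let $\infty$ be a new element. We use the following signed *clauses*:

- for each $n$, a positive clause consisting of $\infty$ and the nodes of $T$ of length $n$;
- the negative clause $\{\infty\}$;
- a negative clause $\{i,j\}$ for any two incomparable nodes $i,j\in T$.

A *selection* $\gamma$ picks an element from each clause. It is *consistent* if no element is picked from clauses of both signs. In a consistent selection, the positive clauses yield pairwise comparable nodes of every length. Conversely, given an infinite branch, pick its nodes from the positive clauses and elements off the branch from the negative ones. So a consistent selection exists iff $T$ has an infinite branch.

**The models.** Identify a world with its set of true variables. For nodes $i\in T$, clauses $C$ and $\varepsilon\in\{0,1\}$, take pairwise distinct singleton worlds
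$$e_+,\quad e_-,\quad p_i,\quad w_C,\quad u_{C,\varepsilon}.$$
A dot, as in $\dot w_C$, denotes the variable of such a world. Let $p_\infty=\emptyset$, and let $e_C$ be $e_+$ or $e_-$ according to the sign of $C$. For $i\in C$ and $n\in\mathbb N$, obtain $x_{C,i,n}$ from $p_i$, and $y_{C,i,n}$ from $w_C$, by adding in each case a variable used nowhere else. Variables are assigned in advance to all possible indices, independently of $T$.

A formula has finitely many variables. Hence, for all but finitely many $n$, it cannot distinguish $x_{C,i,n}$ from $p_i$, or $y_{C,i,n}$ from $w_C$.

For a selection $\gamma$, the model $M_\gamma$ has one state for each $e$-, $w$-, $u$-, $x$- and $y$-world. It also has one state labelled $p_i$ for each sign such that $\gamma$ picks $i$ from a clause of that sign. Write $p^C$ for the state given by $\gamma(C)$ and the sign of $C$. The order is the transitive closure of
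$$e_C\prec x_{C,i,n}\prec y_{C,i,n},\qquad e_C\prec p^C\prec w_C\prec u_{C,\varepsilon},\qquad x_{C,i,n}\prec u_{C,\varepsilon}\ \text{ for } n\equiv\varepsilon \!\!\pmod 2 .$$
Chains have at most four elements, so $M_\gamma$ is smooth. It is injective iff $\gamma$ is consistent.

**Claim 1.** *All the $M_\gamma$ define the same relation $R_T$.*

If $p^C$ is a witness against a pair, so is $x_{C,\gamma(C),n}$ for large $n$. If $w_C$ is a witness, so is $y_{C,\gamma(C),n}$ for large $n$. It therefore suffices to consider the $e$-, $x$-, $y$- and $u$-states. Among these, only $u_{C,\varepsilon}$ has a label below it that depends on $\gamma$, namely $p_{\gamma(C)}$. Any formula true in that world is also true in some $x_{C,\gamma(C),n}\prec u_{C,\varepsilon}$. So being a witness does not depend on $\gamma$, and the claim follows.

Membership of a pair in $R_T$ is thus an arithmetical condition on $T$, and the map $T\mapsto R_T$ is Borel. If $T$ has an infinite branch, then $R_T$ has an injective model. It remains to prove the converse.

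**Claim 2.** *If an injective model $M$ defines $R_T$, then there is a consistent selection.*

Fix $u=u_{C,\varepsilon}$. In any model, $(A,\bot)$ holds iff no state satisfies $A$. The relation $R_T$ contains $(\dot u\wedge z,\bot)$ for every variable $z\neq\dot u$, but does not contain $(\dot u,\bot)$. So exactly one state of $M$ satisfies $\dot u$, and its label is $u$.

Both in $M$ and in any $M_\gamma$, the pair $(\dot u\vee B,\neg\dot u)$ holds iff some state below $u$ satisfies $B$. Hence the sets of labels below $u$ in the two models have the same closure. Computed in $M_\gamma$, this closure is
$$I_\varepsilon=\{e_C,w_C\}\cup\{p_i\mid i\in C\}\cup\{x_{C,i,n}\mid i\in C,\ n\equiv\varepsilon \!\!\pmod 2\}.$$
Here we use that every infinite clause contains $\infty$.

Some state of $M$ below $u_{C,\varepsilon}$ satisfies $\dot w_C$, and the only world of $I_\varepsilon$ that does so is $w_C$. By injectivity, the same state labelled $w_C$ lies below both $u_{C,0}$ and $u_{C,1}$. By transitivity, all labels below it belong to
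$$I_0\cap I_1=\{e_C,w_C\}\cup\{p_i\mid i\in C\}.$$

Now $R_T$ contains $(\neg\dot e_+\wedge\neg\dot e_-,\ \neg\dot w_C)$. So some state below $w_C$ in $M$ falsifies both $\dot e_+$ and $\dot e_-$. By injectivity its label is not $w_C$, so it is $p_i$ for some $i\in C$. Put $\gamma'(C)=i$.

The relation $R_T$ also contains $(\top,\dot e_+\vee\dot e_-)$. By smoothness, some state below $p_i$ satisfies $\dot e_+\vee\dot e_-$. That state lies below $w_C$, so its label is $e_C$.

Suppose that $\gamma'(C')=i$ for a clause $C'$ of the opposite sign. Only one state of $M$ is labelled $p_i$, so $e_{C'}\prec p_i\prec w_C$. This is impossible, because $e_{C'}\notin I_0\cap I_1$. Hence $\gamma'$ is consistent. ∎

Call a *postulate* any condition on $R$ built from statements $(A,X)\in R$, and from side conditions on formulae that do not mention $R$, by negation, countable conjunctions and disjunctions, and quantifiers over formulae. This covers all the rules of Sec. 2, as well as rules with infinitely many premises or alternating quantifiers.

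**Corollary 1.** No countable set of postulates characterizes the relations that have an injective model.

*Proof.* There are countably many formulae. By induction on its construction, each postulate therefore defines a Borel set, and so does a countable set of postulates. Apply Th. 3. ∎

## 6 Applications

### 6.1 Complexity and Automated Deduction

Entailment is known to be co-NP-complete for **P** and for its extension with Rational Monotonicity (Lehmann and Magidor 1992; Friedman and Halpern 1994). Lem. 6 gives the same bound for the two intermediate logics. We use the encoding by labelled copies of variables from Ciabattoni and Rozplokhas (2023).

**Corollary 2.** Deciding whether $G\vdash\Delta$ holds in $L$ is co-NP-complete. The problem reduces to the unsatisfiability of one classical formula of polynomial size.

*Proof.* A sequent without goals never holds, so assume $m\geq1$ and put $k=n+m(n+1)$. Take copies $z^1,\dots,z^k$ of each variable $z$ of the sequent, and let $A^j$ be the $j$-th copy of $A$. Take further variables $o_{ij}$, meaning that state $i$ is below state $j$. Put
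$$W_j(A,X)=A^j\wedge\neg X^j\wedge\bigwedge_{i\le k}(o_{ij}\to\neg A^i).$$
The formula is the conjunction of:

- the clauses stating that $o$ is irreflexive and transitive;
- $\neg W_j(A,X)$, for all $(A,X)\in G$ and $j\leq k$;
- $\bigvee_{j\le k}W_j(B,Y)$, for all $(B,Y)\in\Delta$;
- $(o_{ij}\wedge o_{i'j'}\wedge\neg o_{ij'}\wedge\neg o_{i'j})\to Q_{jj'}$, for all $i,i',j,j'\leq k$.

Here $Q_{jj'}$ is $\bigwedge_z(z^j\leftrightarrow z^{j'})$ for **N**, and $\bot$ for **D**.

A satisfying assignment describes an $L$-countermodel, with all other variables set to false. Conversely, if the sequent does not hold, Lem. 6 gives a countermodel with at most $k$ states. Duplicating states brings their number to exactly $k$, and the result yields a satisfying assignment.

For hardness, $\vdash(\top,Y)$ holds iff $Y$ is a tautology. ∎

### 6.2 Conditions on the Order Alone

Unlike the ranked and interval semantics, Def. 2 refers to the labels. This cannot be avoided.

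**Proposition 2.** A well-founded strict order yields an **N**-relation under every labelling iff it is an interval order. In that case it yields only **D**-relations.

*Proof.* Th. 1 covers interval orders. Any other order has states $s'\prec s$ and $t'\prec t$ with $s'\not\prec t$ and $t'\not\prec s$. These four states are distinct. Make $p$ true exactly at them, $q$ exactly at $s$ and $t'$, and $z$ exactly at $s'$ and $t'$. The model is smooth by well-foundedness. The pair $(p,z)$ holds, while $s$ and $t$ are witnesses against $(p\wedge q,z)$ and $(p\wedge\neg q,z)$. So (NR) fails. ∎

Together with Example 1, this shows that no class of well-founded orders with unrestricted labellings represents **N**.

## 7 Conclusions

We have treated preferential models as families of I/O models and settled two representation problems. Negation Rationality corresponds to nesting the input sets of distinct output worlds, and Disjunctive Rationality extends the nesting to equal output worlds. Pair elimination turns both conditions into decision procedures that return a derivation or a small countermodel. Injectivity, in contrast, requires one input set to be chosen for each output world. These choices can encode the branches of a tree, which puts injectivity beyond the reach of postulates in countably infinite languages.

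Our representation theorem relies on (AND), through Lem. 1(1). It therefore does not cover the system Q of Hawthorne and Makinson (2007), which keeps (NR) and weakens (AND). Whether I/O models can be adapted to that system remains to be seen.

## References

Adams, E. W. 1975. *The Logic of Conditionals*. Reidel.

Booth, R., and Varzinczak, I. 2021. Conditional inference under disjunctive rationality. In *Proc. AAAI 2021*.

Boutilier, C. 1994. Conditional logics of normality: a modal approach. *Artificial Intelligence* 68.

Ciabattoni, A., and Rozplokhas, D. 2023. Streamlining input/output logics with sequent calculi. In *Proc. KR 2023*.

Fishburn, P. C. 1970. Intransitive indifference with unequal indifference intervals. *Journal of Mathematical Psychology* 7.

Freund, M. 1993. Injective models and disjunctive relations. *Journal of Logic and Computation* 3.

Freund, M., and Lehmann, D. 1996. On negation rationality. *Journal of Logic and Computation* 6.

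Friedman, N., and Halpern, J. Y. 1994. On the complexity of conditional logics. In *Proc. KR 1994*.

Giordano, L.; Gliozzi, V.; Olivetti, N.; and Pozzato, G. L. 2009. Analytic tableaux calculi for KLM logics of nonmonotonic reasoning. *ACM Transactions on Computational Logic* 10.

Hawthorne, J., and Makinson, D. 2007. The quantitative/qualitative watershed for rules of uncertain inference. *Studia Logica* 86.

Kechris, A. S. 1995. *Classical Descriptive Set Theory*. Springer.

Kraus, S.; Lehmann, D.; and Magidor, M. 1990. Nonmonotonic reasoning, preferential models and cumulative logics. *Artificial Intelligence* 44.

Lehmann, D., and Magidor, M. 1992. What does a conditional knowledge base entail? *Artificial Intelligence* 55.

Pino Pérez, R., and Uzcátegui, C. 2000. On representation theorems for nonmonotonic consequence relations. *Journal of Symbolic Logic* 65.

Schlechta, K. 1992. Some results on classical preferential models. *Journal of Logic and Computation* 2.

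Zhu, Z.; Xiao, X.; Zhou, Y.; and Zhu, W. 2003. Normal conditions for inference relations and injective models. *Theoretical Computer Science* 309.
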